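\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\monoto}{\rightarrowtail}

\title{Syntactic Monoids in a Category via Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
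\maketitle

\begin{abstract}
Ad\'amek, Milius and Urbat proved that a language in a commutative variety $\D$ has a syntactic $\D$-monoid, which is both the quotient by the syntactic congruence and the transition $\D$-monoid of the minimal automaton. We read off all three assertions from one identity for the derivatives of the language. The only result used is the homomorphism theorem, and the congruence property needs no verification. The characterization of regular languages follows in a few lines. With a diagonal fill-in in place of the homomorphism theorem, the argument works in every symmetric monoidal closed category with (strong epi, mono)-factorizations. This supplies the abstract framework that those authors asked for.
\end{abstract}

\section{Introduction}

Algebraic automata theory studies a language through the smallest algebra that recognizes it. Depending on the setting, this algebra is a monoid \cite{rs59}, an idempotent semiring \cite{polak01} or an associative algebra \cite{reu80}. Ad\'amek, Milius and Urbat \cite{amu15} unified these cases by working with monoids in a commutative variety $\D$. Their main theorem \cite[Theorems 3.14 and 4.6]{amu15} states that every language $L$ in $\D$ has a smallest recognizer, its \emph{syntactic $\D$-monoid}, and that this is
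\begin{enumerate}
\item[(a)] the free $\D$-monoid modulo the syntactic congruence of $L$, and
\item[(b)] the transition $\D$-monoid of the minimal automaton of $L$.
\end{enumerate}
The usual proof builds these two monoids separately and then compares them. It shows that the syntactic congruence respects the operations of $\D$ and the multiplication, forms the quotient, makes $L$ descend to it and proves its universal property. It then obtains the minimal automaton from a minimization theorem, and uses reachability and simplicity to compute the kernel of its transition morphism.

The goal of this paper is a proof with only one construction. Let $yL$ denote the derivative $x\mapsto L(xy)$. The derivatives of $L$ form an automaton whose transitions $\delta_u$ satisfy, by definition,
\[ \delta_u(yL)(x)=L(xuy). \]
This identity says that the syntactic congruence is the kernel of the homomorphism $\delta$. For $x=y=1$ it says that $\delta$ recognizes $L$. And its right-hand side depends only on the image of $u$ in any recognizer of $L$, which gives the universal property.

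Section~\ref{sec:syn} gives this proof in full, including existence and uniqueness of the minimal automaton. In Section~\ref{sec:reg} we deduce the characterization of $\D$-regular languages \cite[Theorem 5.4]{amu15}. Section~\ref{sec:cat}, on which the earlier sections do not depend, shows that the argument does not need $\D$ to be a variety. Removing that hypothesis was left as an open problem in \cite[Section 6]{amu15}.

\medskip\noindent
\textbf{Related work.}
The closest work is \cite{amu15} and its journal version \cite{amu18}. The latter adds ordered algebras and an abstract existence criterion based on wide pushouts. It treats (a) and (b) as separate theorems, for varieties of algebras or ordered algebras. Part (a) is also an instance of a theorem of Boja\'nczyk on monads \cite[Theorem 3.1]{boj15}. General existence criteria for syntactic quotients were recently given by Beohar, Cruchten and Struth \cite{bcs26}.

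Our ingredients are classical. The automaton of derivatives is familiar from Brzozowski \cite{brz64} and, for series, from Fliess \cite{fliess74}. Its description as an image in a closed category is due to Goguen \cite{goguen75}. The action of the syntactic algebra on derivatives belongs to Reutenauer's theory \cite{reu80,br11}. The two calculations with contexts $xuy$ are those of the textbook case of sets, see Pin \cite{pin15}, and the first of them underlies the proof of \cite[Theorem 4.6]{amu15}. Colcombet and Petri\c{s}an \cite[Section 6]{cp20} obtain the syntactic monoid in sets as the image of the map sending a word to its set of accepting contexts, by minimizing biactions. We use the same map in Section~\ref{sec:cat}. Their functorial approach was extended to toposes by Iwaniack \cite{iwa23}.

What we contribute is the arrangement in which the action on derivatives replaces the separate proof of (a), together with its consequence, Theorem~\ref{thm:cat}. We know of no earlier proof of (b) in the generality of that theorem.

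\section{Preliminaries}

We recall the definitions of \cite{amu15}. Until Section~\ref{sec:cat}, $\D$ is a \emph{commutative variety}: a variety of finitary algebras in which the homomorphisms from $B$ to $C$ always form a subalgebra $[B,C]$ of the power $C^{|B|}$. A \emph{bimorphism} is a map $B\times C\to Z$ that is a homomorphism in each variable. Since the operations of $[C,Z]$ are pointwise, a bimorphism is the same thing as a morphism $B\to[C,Z]$. By the definition of the tensor product, it is also the same thing as a morphism $B\otimes C\to Z$.

A \emph{$\D$-monoid} is an object of $\D$ with a monoid structure whose multiplication is a bimorphism. An example is $[Q,Q]$ under composition. Morphisms and congruences of $\D$-monoids respect both structures. We fix objects $X$ and $Y$ of $\D$ and write $A=X^\circledast$ for the free $\D$-monoid on $X$, with unit $1$. A \emph{language} is a morphism $L\colon A\to Y$ of $\D$.

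\begin{rem}\label{rem:hom}
Since $\D$-monoids are algebras, the \emph{homomorphism theorem} \cite[Section II.6]{bs81} applies to them. For a $\D$-monoid morphism $d\colon A\to N$, the relation $\ker d=\{(u,v): d(u)=d(v)\}$ is a congruence, the image $d[A]$ is a $\D$-submonoid, and $d$ induces an isomorphism $A/\ker d\cong d[A]$. Moreover, $d$ factorizes through a surjective $\D$-monoid morphism $e\colon A\epito M$ iff $\ker e\subseteq\ker d$.
\end{rem}

\begin{definition}\label{def:syn}
A $\D$-monoid morphism $e\colon A\to M$ \emph{recognizes} $L$ if $L=g\circ e$ for some $g\colon M\to Y$ in $\D$. A \emph{syntactic $\D$-monoid} of $L$ is a surjective recognizer $A\epito\Syn(L)$ that factorizes, by a $\D$-monoid morphism, through every surjective recognizer of $L$. This determines it up to isomorphism. The \emph{syntactic congruence} is the relation
\[ u\equiv_L v \quad\text{iff}\quad L(xuy)=L(xvy)\text{ for all }x,y\in A. \]
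We do not presuppose that it is a congruence.
\end{definition}

\begin{definition}\label{def:aut}
A \emph{$\D$-automaton} is an object $Q$ with an initial state $i\in Q$, an output morphism $f\colon Q\to Y$ and a transition morphism $X\otimes Q\to Q$. By currying and freeness of $A$, the last of these amounts to a $\D$-monoid morphism
\[ \delta\colon A\to[Q,Q],\qquad u\mapsto\delta_u. \]
Its image is the \emph{transition $\D$-monoid} $\T(Q)$. We write $uq$ for $\delta_u(q)$ and define morphisms
\[ r\colon A\to Q,\quad r(y)=yi, \qquad\qquad o\colon Q\to[A,Y],\quad o(q)(x)=f(xq). \]
The automaton \emph{accepts} the language $f\circ r=o(i)$. It is \emph{minimal} if it is \emph{reachable} ($r$ is surjective) and \emph{simple} ($o$ is injective).
\end{definition}

In \cite{amu15} the last notions are phrased in terms of algebras and coalgebras for functors. Appendix~\ref{app} records the translation.

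\section{Derivatives and Syntactic $\D$-Monoids}\label{sec:syn}

\begin{construction}\label{con}
The \emph{derivative} of $K\in[A,Y]$ by $u\in A$ is given by
\[ (uK)(x)=K(xu). \]
The right-hand side is a homomorphism in each of $x$, $u$ and $K$. Hence $uK\in[A,Y]$, and $(u,K)\mapsto uK$ is a bimorphism. Clearly $1K=K$ and $u(vK)=(uv)K$. For a language $L$ put
\[ Q_L=\{\,yL : y\in A\,\}\subseteq[A,Y]. \]
This is a subalgebra, being the image of the morphism $y\mapsto yL$, and it is closed under derivatives. So it is a $\D$-automaton with $\delta_u(K)=uK$, initial state $L$ and output $f(K)=K(1)$.
\end{construction}

\begin{example}
\begin{enumerate}
\item In sets, with $Y=\{0,1\}$, the states of $Q_L$ are the languages $Ly^{-1}=\{x: xy\in L\}$.
\item In semilattices with $0$, with $X$ free on an alphabet and $Y=\{0<1\}$, they are the finite unions of these languages.
\item In vector spaces, with $Y$ the ground field, $Q_L$ is the column space of the Hankel matrix $(L(xy))_{x,y}$.
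\end{enumerate}
\end{example}

\begin{lemma}\label{lem:min}
Up to isomorphism, $Q_L$ is the unique minimal automaton accepting $L$.
\end{lemma}

\begin{proof}
In $Q_L$ we have $r(y)=yL$ and $o(K)(x)=(xK)(1)=K(x)$. So $r$ is surjective, $o$ is the inclusion, and the accepted language is $o(L)=L$.

In any automaton $Q$ accepting $L$, the definition of $o$ gives $o(i)=L$, $o(uq)=u\,o(q)$ and $o(q)(1)=f(q)$. Thus $o$ preserves the automaton structure and maps $r[A]$ onto $Q_L$. If $Q$ is minimal, then $o$ is an isomorphism from $Q$ onto $Q_L$.
\end{proof}

We therefore write $\Min(L)=Q_L$. We can now prove the main theorem.

\begin{theorem}[Ad\'amek, Milius and Urbat \cite{amu15}]\label{thm:main}
For every language $L\colon A\to Y$, the relation $\equiv_L$ is a $\D$-monoid congruence, the syntactic $\D$-monoid exists, and as quotients of $A$,
\[ \Syn(L)\;\cong\;A/{\equiv_L}\;\cong\;\T(\Min(L)). \]
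\end{theorem}

\begin{proof}
By Construction~\ref{con}, the $\D$-monoid morphism $\delta\colon A\epito\T(Q_L)$ satisfies
\begin{equation}\label{eq:key}
\delta_u(yL)(x)=L(xuy)\qquad\text{for all }x,u,y\in A.
\end{equation}
Every state has the form $yL$, so \eqref{eq:key} says that $\ker\delta$ is $\equiv_L$. Hence $\equiv_L$ is a congruence and $A/{\equiv_L}\cong\T(Q_L)$.

Taking $x=y=1$ in \eqref{eq:key} shows that $\delta$ recognizes $L$ via the evaluation morphism $t\mapsto t(L)(1)$.

If $e\colon A\epito M$ recognizes $L$ via $g$, the right-hand side of \eqref{eq:key} equals $g\bigl(e(x)e(u)e(y)\bigr)$. So $e(u)=e(v)$ implies $\delta_u=\delta_v$, and $\delta$ factorizes through $e$.
\end{proof}

\begin{rem}
The table shows what has become of each step of the original proof.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{4.1cm}|p{5.3cm}|p{3.9cm}|}
\hline
Step & In \cite{amu15} & Here\\
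\hline
$\equiv_L$ is a subalgebra & Lemma 3.10 & not needed\\
$\equiv_L$ is a submonoid & Lemma 3.11 & not needed\\
$L$ descends to the quotient & Lemma 3.7 (monadicity and reflexive coequalizers) & put $x=y=1$ in \eqref{eq:key}\\
Universal property & Lemma 3.12 and kernel pairs & put $L=g\circ e$ in \eqref{eq:key}\\
Minimal automaton & initial algebra, final coalgebra and Goguen's theorem & Construction~\ref{con} and Lemma~\ref{lem:min}\\
The two monoids agree & a chain of seven equivalences & \eqref{eq:key} itself\\
\hline
\end{tabular}
\end{center}
The third and fourth steps of \cite{amu15} can also be shortened by following the textbook proof for sets. That route still verifies the two congruence properties, and still constructs two monoids which it must then compare.
\end{rem}

\section{$\D$-Regular Languages}\label{sec:reg}

A language is \emph{$\D$-regular} if some automaton with a finitely presentable state object accepts it. In this section we make the same assumptions as \cite[Section 5]{amu15}.

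\begin{assumptions}
Subalgebras, homomorphic images and finite products of finitely presentable objects of $\D$ are finitely presentable.
\end{assumptions}

They hold in every locally finite variety, where ``finitely presentable'' means ``finite''.

\begin{theorem}[Ad\'amek, Milius and Urbat \cite{amu15}]
The following conditions on a language $L$ are equivalent:
\begin{enumerate}
\item[(a)] $L$ is $\D$-regular.
\item[(b)] $\Min(L)$ is finitely presentable in $\D$.
\item[(c)] $\Syn(L)$ is finitely presentable in $\D$.
\item[(d)] $L$ has a recognizer $e\colon A\to M$ with $M$ finitely presentable in $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). If $Q$ accepts $L$, then $o$ maps the subalgebra $r[A]$ of $Q$ onto $Q_L$, by the proof of Lemma~\ref{lem:min}.

(b)$\Rightarrow$(c). If $Q_L$ has $n$ generators, evaluation at them embeds $[Q_L,Q_L]$ into $Q_L^n$. By Theorem~\ref{thm:main}, $\Syn(L)$ embeds into $[Q_L,Q_L]$.

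(c)$\Rightarrow$(d). Take $M=\Syn(L)$.

(d)$\Rightarrow$(a). If $L=g\circ e$, then $L$ is accepted by $M$ with transitions $\delta_u(z)=e(u)z$, initial state $1$ and output $g$.
\end{proof}

\section{Syntactic Monoids in Monoidal Closed Categories}\label{sec:cat}

Section~\ref{sec:syn} formed two images, $Q_L$ and $\T(Q_L)$, and factorized one morphism through a quotient. A factorization system suffices for both operations.

Recall, e.g.\ from \cite[Section 14]{ahs90}, that a \emph{proper factorization system} consists of a class $\E$ of epimorphisms and a class $\M$ of monomorphisms, both containing the isomorphisms and closed under composition, with two properties. First, every morphism has the form $m\circ e$ with $e\in\E$ and $m\in\M$. Second, whenever $k\circ e=m\circ p$ with $e\in\E$ and $m\in\M$, there is a unique \emph{diagonal} $h$ with $h\circ e=p$ and $m\circ h=k$. Factorizations are then unique up to isomorphism, and every morphism having unique diagonals against all of $\M$ lies in $\E$.

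\begin{assumptions}\label{asm:cat}
Now $\D$ is any symmetric monoidal closed category and $A$ is any monoid in $\D$, for instance a free one. We assume a proper factorization system $(\E,\M)$ such that, for $e\colon B\to B'$ in $\E$ and $m\colon C\to C'$ in $\M$, the morphism $[e,m]\colon[B',C]\to[B,C']$ lies in $\M$.
\end{assumptions}

\begin{example}
\begin{enumerate}
\item For (strong epi, mono)-factorizations the condition on $[e,m]$ is automatic, because $[B,-]$ preserves monomorphisms and $[-,C]$ turns epimorphisms into monomorphisms. This covers all commutative varieties and all toposes, such as nominal sets.
\item In a commutative variety of ordered algebras, take the surjective and the order-reflecting homomorphisms. Here $m\circ t\circ e\le m\circ t'\circ e$ implies $t\le t'$, as required.
\end{enumerate}
\end{example}

Definitions~\ref{def:syn} and \ref{def:aut} carry over, apart from the relation $\equiv_L$. One reads ``in $\E$'' for ``surjective'' and ``in $\M$'' for ``injective'', and the initial state is a morphism from the tensor unit. Transitions are given by a monoid morphism $\delta\colon A\to[Q,Q]$, or equivalently by an action $A\otimes Q\to Q$.

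We continue to write formulas with variables. Each variable occurs exactly once on each side of an equation, so the equation denotes an equality of morphisms out of a tensor product. For example, $L(xuy)$ denotes the composite $A\otimes A\otimes A\to A\to Y$. By symmetry and currying it defines
\[ L^\sharp\colon A\to[A,[A,Y]],\qquad L^\sharp(u)(y)(x)=L(xuy). \]
The following facts about images are standard, the last going back to Goguen \cite{goguen75}. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:images}
\begin{enumerate}
\item[(a)] The class $\E$ is closed under $\otimes$.
\item[(b)] The image of a monoid morphism carries a monoid structure for which both factors are monoid morphisms. In particular, $\T(Q)$ is a monoid.
\item[(c)] Every $L\colon A\to Y$ has a minimal automaton $\Min(L)$, unique up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:cat}
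Under Assumptions~\ref{asm:cat}, the quotient $p\colon A\epito\T(\Min(L))$ is the syntactic monoid of $L\colon A\to Y$. It is also the $\E$-part of the factorization of $L^\sharp$.
\end{theorem}

\begin{proof}
Let $Q=\Min(L)$. Since $r\in\E$ and $o\in\M$, the composite
\[ n=\bigl(\T(Q)\monoto[Q,Q]\xrightarrow{[r,o]}[A,[A,Y]]\bigr) \]
lies in $\M$. Identity \eqref{eq:key} now reads
\[ n(p(u))(y)(x)=o(u\,r(y))(x)=f(xuyi)=L(xuy). \]
Thus $n\circ p=L^\sharp$, and $p$ recognizes $L$ via $t\mapsto n(t)(1)(1)$.

Let $e\colon A\epito M$ in $\E$ recognize $L$ via $g$, and define $k$ by $k(z)(y)(x)=g\bigl(e(x)\,z\,e(y)\bigr)$. Then $k\circ e=L^\sharp$, so the square below commutes and has a diagonal $h$:
\[
\xymatrix@C+1.5pc{
A \ar@{->>}[r]^-{e} \ar@{->>}[d]_{p} & M \ar[d]^{k} \ar@{-->}[dl]_{h}\\
\T(Q) \ar[r]_-{n} & [A,[A,Y]]
}
\]
Finally, $h$ is a monoid morphism, because $e$ and $h\circ e=p$ are and $e\otimes e$ is an epimorphism.
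\end{proof}

\begin{rem}
Suppose that $\D$ also has kernel pairs. Then the kernel pair of $L^\sharp$ plays the role of $\equiv_L$. Since $n$ is monic, it is the kernel pair of the monoid morphism $p$, and hence a monoid congruence contained in the kernel pair of $L$. It is the largest such congruence. Indeed, let $c_1,c_2\colon C\to A$ be monoid morphisms with a common section $s$ and with $L\circ c_1=L\circ c_2$. Then
\[ L\bigl(x\,c_j(z)\,y\bigr)=L\bigl(c_j(s(x)\,z\,s(y))\bigr) \]
does not depend on $j$, so $L^\sharp\circ c_1=L^\sharp\circ c_2$. Under our assumptions, this answers the existence question in \cite[Remark 3.15]{amu15}.
\end{rem}

\section{Conclusions and Future Work}

The existence of the syntactic $\D$-monoid and both of its descriptions follow from identity \eqref{eq:key} for the action on derivatives. The argument needs only internal homs and images, so it covers varieties, ordered varieties and toposes alike. We have not revisited the results of \cite{amu15} on the rational coalgebra and on duality with local varieties of languages. Since the image of $L^\sharp$ is described by two-sided derivatives, Theorem~\ref{thm:cat} may be a useful starting point for extending that duality beyond locally finite varieties.

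\appendix
\section{Proofs}\label{app}

\subsection*{Details for Definition~\ref{def:aut}}

We check that our definitions agree with those of \cite{amu15}. For $a\in X$ we also write $a$ for its image in $A$.

In \cite{amu15}, acceptance and reachability refer to the algebra homomorphism $A\to Q$ for the functor $I+X\otimes(-)$, where $I$ is the tensor unit and $A$ has initial state $1$ and transitions $y\mapsto ay$. This homomorphism is $r$, since $r(1)=i$ and $r(ay)=a\,r(y)$.

Simplicity refers to the coalgebra homomorphism $c\colon Q\to[A,Y]$ for the functor $Y\times[X,-]$, that is, the morphism with $c(q)(1)=f(q)$ and $c(aq)(x)=c(q)(ax)$. Let $\rev\colon A\to A^{\mathrm{op}}$ be the $\D$-monoid morphism fixing every $a\in X$. By freeness it is an involution. The morphism $c(q)=o(q)\circ\rev$ satisfies both equations, because $\rev(1)=1$ and $\rev(ax)=\rev(x)\,a$. Hence $c$ is injective iff $o$ is.

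Our convention is $\delta_{uv}=\delta_u\circ\delta_v$. For the opposite one, in which words are read from left to right, apply Section~\ref{sec:syn} to $A^{\mathrm{op}}$. It has the same quotients and the same relation $\equiv_L$ as $A$.

\subsection*{Proof of Lemma~\ref{lem:images}}

We write $\mu$ for the multiplication of a monoid.

(a) Let $e\in\E$ and let $Z$ be an object. For every $m\in\M$ we have $[Z,m]=[\mathrm{id}_Z,m]\in\M$, so $e$ has unique diagonals against $[Z,m]$. By adjunction, $e\otimes Z$ has unique diagonals against $m$. Thus $e\otimes Z\in\E$. The claim follows by symmetry and composition.

(b) Factorize a monoid morphism $A\to N$ as $m\circ p$, with $p\colon A\to T$ in $\E$ and $m\in\M$. Then
\[ \bigl(\mu_N\circ(m\otimes m)\bigr)\circ(p\otimes p)=m\circ(p\circ\mu_A). \]
By (a) there is a diagonal $\mu_T\colon T\otimes T\to T$. With this multiplication and the unit $p(1)$, both $p$ and $m$ preserve the structure. The monoid laws for $T$ follow from those for $N$ because $m$ is monic.

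(c) As in Construction~\ref{con}, the formula $(uK)(x)=K(xu)$ defines an action $\alpha\colon A\otimes[A,Y]\to[A,Y]$. Define $\ell\colon A\to[A,Y]$ by $\ell(y)(x)=L(xy)$, so that $\ell(uy)=u\,\ell(y)$. Factorize $\ell=o\circ r$ with $r\colon A\to Q$ in $\E$ and $o\in\M$. Then
\[ \bigl(\alpha\circ(A\otimes o)\bigr)\circ(A\otimes r)=o\circ(r\circ\mu_A). \]
By (a) there is a diagonal $A\otimes Q\to Q$, which satisfies $u\,r(y)=r(uy)$ and $o(uq)=u\,o(q)$. It is an action because $o$ is monic. Put $i=r(1)$ and $f(q)=o(q)(1)$. Then
\[ yi=r(y),\qquad f(xq)=o(q)(x),\qquad f(r(y))=L(y). \]
So $r$ and $o$ are the morphisms of Definition~\ref{def:aut}, and $Q$ is a minimal automaton accepting $L$.

Let $Q'$ be another one, with morphisms $r'$ and $o'$. Then $o'(r'(y))(x)=f'(xyi')=L(xy)$, so $o'\circ r'$ is a second $(\E,\M)$-factorization of $\ell$. Hence there is an isomorphism $j\colon Q\to Q'$ with $j\circ r=r'$ and $o'\circ j=o$. These two equations show that $j$ preserves the initial state and the output. It preserves the action because $j(u\,r(y))=r'(uy)=u\,j(r(y))$ and $A\otimes r$ is an epimorphism. \qed

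\end{document}
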